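\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tmL}{\widetilde{\mathcal{L}}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
Sato and Yasuhara proved that, in each of the two link concordance groups of Donald and Owens, the complement of the knot concordance group is isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty$. We extend their theorem from one marked component to any number $m$ of marked strands, where the string link concordance group replaces the knot concordance group. We prove that its complement is a graph product of cyclic groups of order $2$ and $\infty$, generated by prime elements, and that factorization into primes is unique up to commutation. The center is a direct factor isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty$, and it is the whole complement exactly when $m=1$. As $m$ varies, the finitely generated subgroups that occur are precisely those of right-angled Coxeter groups.
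\end{abstract}

\title[Concordance groups with several marked strands]{Structure and unique factorization in concordance groups of links with several marked strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix $m\geq1$ and distinct interior points $z_1,\dots,z_m$ of $D^2$, and put $I=[0,1]$. A {\it marked tangle} is a compact $1$-manifold, smoothly and properly embedded in $D^2\times I$, which consists of an oriented arc $s_i$ from $(z_i,0)$ to $(z_i,1)$ for each $i$ and finitely many circles. The arcs are called {\it strands}. The tangle is {\it oriented} if its circles are also oriented, and {\it partly oriented} otherwise. We write $ST$ for the result of stacking $T$ on top of $S$, and $\one$ for the trivial string link. Reflecting $T$ in $D^2\times\{1/2\}$ and reversing all orientations gives a tangle $\ol T$. The equivalence relation of Donald and Owens \cite{DO} takes the following form for tangles.

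\begin{dfn}[cf.\ {\cite[Definition 2 and Lemma 2.1]{DO}}]\label{dfn:chi}
Let $T_0$ and $T_1$ be partly oriented (resp.\ oriented) marked tangles. A {\it $\chi$-concordance} from $T_0$ to $T_1$ is a smooth compact surface $F$, properly embedded in $(D^2\times I)\times[0,1]$, such that
\begin{itemize}
\item $\partial F=(-T_0\times\{0\})\cup(\partial T_0\times[0,1])\cup(T_1\times\{1\})$, and
\item $F$ consists of $m$ disks, the $i$th of which joins the two $i$th strands, together with annuli and M\"obius bands (resp.\ oriented annuli).
\end{itemize}
It is a {\it concordance} if every non-disk component is an annulus joining $T_0$ to $T_1$.
\end{dfn}

The $\chi$-concordance classes form a group $\mL(m)$ (resp.\ $\tmL(m)$) under stacking, for the same reasons as in \cite{DO}. Namely, $\chi$-concordances are composed by gluing and discarding closed components, and spinning $T$ through a half turn gives a $\chi$-concordance from $T\ol T$ to $\one$. Deleting all circles is a retraction onto the concordance group $\mC(m)$ of string links \cite{LD}. Hence
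\[
\mL(m)=\mL_0(m)\rtimes\mC(m)\quad\text{and}\quad\tmL(m)=\tmL_0(m)\rtimes\mC(m),
\]
where $\mL_0(m)$ and $\tmL_0(m)$ consist of the classes of tangles whose strands form a slice string link. For $m=1$, closing the strand identifies these groups with those of \cite{DO}. We write $\mL^*(m)$ and $\mL^*_0(m)$ in statements that apply to both conventions.

Sato and Yasuhara \cite[Theorem 1.2]{SY} proved that $\mL_0^*(1)\cong\Z^\infty\oplus(\Z/2\Z)^\infty$. We prove a structure theorem for every $m$. Recall that the {\it graph product} of groups placed at the vertices of a simple graph is their free product modulo the relations that adjacent vertex groups commute \cite{Gr}. When all vertex groups are $\Z/2\Z$, it is a {\it right-angled Coxeter group}.

\begin{thm}[Structure Theorem]\label{thm:main}
For every $m\geq1$, the group $\mL^*_0(m)$ is a graph product of countably many copies of $\Z$ and $\Z/2\Z$. It decomposes as
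\[
\mL_0^*(m)\cong\bigl(\Z^\infty\oplus(\Z/2\Z)^\infty\bigr)\times G,
\]
where the first factor is the center. If $m=1$, then $G$ is trivial. If $m\geq2$, then
\begin{itemize}
\item[(1)] $G$ retracts onto the free product of infinitely many copies of $\Z$ and infinitely many copies of $\Z/2\Z$, and
\item[(2)] for every finitely generated subgroup $H\subset G$ there is $q\in G$ of infinite order with $\langle H,q\rangle=H*\langle q\rangle$. In particular, $G$ is directly indecomposable.
\end{itemize}
\end{thm}

The case $m=1$ is the theorem of \cite{SY}, and it is not assumed in our proof. The linear independence argument given there uses commutativity, which fails for all $m\geq2$. Theorem~\ref{thm:main} shows that the group $\Z^\infty\oplus(\Z/2\Z)^\infty$ nevertheless persists in several ways.

\begin{cor}\label{cor:main}
For every $m\geq1$, the following hold.
\begin{itemize}
\item[(1)] $\mL^*_0(m)$ is residually finite, and its non-trivial elements have order $2$ or $\infty$.
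\item[(2)] The abelianization of $\mL_0^*(m)$ and every maximal abelian subgroup of $\mL_0^*(m)$ are isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty$.
\item[(3)] $\mL^*(m)^{\rm ab}\cong\mC(m)^{\rm ab}\oplus\Z^\infty\oplus(\Z/2\Z)^\infty$.
\end{itemize}
\end{cor}

From now on, a {\it tangle} is a marked tangle whose strands form a slice string link, and a {\it subtangle} is obtained by deleting some circles.

The vertex groups in Theorem~\ref{thm:main} are generated by prime elements, defined as in \cite{SY}. Let $c(T)$ be the number of circles of $T$. For $x\in\mL_0^*(m)$, let $|x|$ be the minimum of $c(T)$ over all representatives $T$, and call a representative attaining it a {\it minimizer}. An element $x\neq1$ is {\it prime} if there is no factorization $x=yz$ in $\mL_0^*(m)$ with $y,z\neq1$ and $|x|=|y|+|z|$. In a sequence of primes $p_1,\dots,p_n$, two indices $i<j$ form a {\it cancelling pair} if $p_j=p_i^{-1}$ and $p_i$ commutes with $p_k$ for all $i<k<j$. The sequence is {\it reduced} if it has no cancelling pair.

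\begin{thm}[Prime Decomposition Theorem]\label{thm:prime}
Every $x\in\mL_0^*(m)$ is the product of a reduced sequence of primes $p_1,\dots,p_n$. This sequence is unique up to repeatedly interchanging adjacent terms that commute, and $|x|=|p_1|+\dots+|p_n|$.
\end{thm}

For $m=1$, existence and uniqueness amount to \cite[Theorem 1.3]{SY}. A decomposition theorem of a similar shape, for isotopy classes of $2$-string links without circles, is due to Blair, Burke and Koytcheff \cite{BBK}.

Primes are plentiful, in the following sense.

\begin{prop}\label{prop:enlarge}
Every tangle is a subtangle of minimizers of infinitely many primes of infinite order.
\end{prop}

Theorem~\ref{thm:main} restricts the possible subgroups of $\mL_0^*(m)$. Our last result says that, for finitely generated subgroups, no further restriction holds for all $m$.

\begin{thm}\label{thm:sub}
A finitely generated group embeds in $\mL_0^*(m)$ for some $m$ if and only if it embeds in a finitely generated right-angled Coxeter group.
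\end{thm}

\begin{remark}
The graph in Theorem~\ref{thm:main} records which primes commute. For $m\geq2$ we give an obstruction to commuting (Lemma~\ref{lem:obstruction}), but we do not determine the whole graph, and so we do not identify $G$ with an explicit group. For example, we do not know whether $G$ is a free product of cyclic groups when $m=2$.
\end{remark}

\section{Prime decomposition in $\mL_0^*(m)$}

This section proves Theorem~\ref{thm:prime} and identifies $\mL_0^*(m)$ with a graph product. We use throughout that $|x|=0$ only for $x=1$, that $|x^{-1}|=|x|$, and that $|xy|\leq|x|+|y|$. In particular, the inverse of a prime is prime.

A {\it relation surface} for tangles $T_1,\dots,T_n$ is a $\chi$-concordance from $T_1\cdots T_r$ to $\ol T_n\cdots\ol T_{r+1}$ for some $0\leq r\leq n$, an empty product being $\one$. It exists if and only if $[T_1]\cdots[T_n]=1$. We identify the circles of $\ol T_i$ with those of $T_i$. The first lemma is the deletion argument of \cite[Lemmas 2.1 and 2.2]{SY}.

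\begin{lem}\label{lem:delete}
Let $F$ be a relation surface for $T_1,\dots,T_n$.
\begin{itemize}
\item[(1)] Let $F'$ be a union of non-disk components of $F$, and let $T_i'$ be the subtangle of $T_i$ whose circles are those in $\partial F'$. Then $[T_1']\cdots[T_n']=1$.
\item[(2)] If $T_i$ is a minimizer, then no component of $F$ has its entire boundary in $T_i$. In particular, a $\chi$-concordance between minimizers is a concordance.
\end{itemize}
\end{lem}

\begin{proof}
The union of $F'$ with the disks is a relation surface for $T_1',\dots,T_n'$, which proves (1). If a component $C$ has $\partial C\subset T_i$, apply (1) to all the other non-disk components. Then $T_j'=T_j$ for $j\neq i$, so $[T_i']=[T_i]$, while $c(T_i')<c(T_i)$. This proves (2).
\end{proof}

The next proposition describes all relations among primes. Its first step extends the counting argument of \cite[Lemma 2.3]{SY}.

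\begin{prop}\label{prop:match}
Let $T_1,\dots,T_n$ be minimizers of primes $p_1,\dots,p_n$, and let $F$ be a relation surface for them. Then $\{1,\dots,n\}$ has a partition into pairs with the following properties.
\begin{itemize}
\item[(1)] Each non-disk component of $F$ is an annulus joining $T_i$ to $T_j$ for a pair $\{i,j\}$.
\item[(2)] If $\{i,j\}$ is a pair, then $p_j=p_i^{-1}$.
\item[(3)] If $\{i,j\}$ and $\{k,l\}$ are pairs with $i<k<j<l$, then $p_i$ and $p_k$ commute.
\item[(4)] An interval of indices that contains a pair also contains a cancelling pair.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:delete}(2), every non-disk component is an annulus joining two tangles with different indices. Fix $i$, and apply Lemma~\ref{lem:delete}(1) to the $|p_i|$ annuli meeting $T_i$. We obtain
\[
p_i^{-1}=[T'_{i+1}]\cdots[T'_n][T'_1]\cdots[T'_{i-1}],\qquad\sum_{j\neq i}c(T_j')=|p_i|.
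\]
Suppose that two of these factors contain circles. Cutting the product between them gives $p_i^{-1}=yz$ with $|y|\leq a$ and $|z|\leq b$, where $a,b\geq1$ and $a+b=|p_i|$. Subadditivity forces $|y|=a$ and $|z|=b$, contradicting that $p_i^{-1}$ is prime.

Thus all annuli meeting $T_i$ lead to a single $T_j$. There is at least one such annulus, so the same conclusion for $j$ shows that all annuli meeting $T_j$ lead to $T_i$. This defines the partition and proves (1).

Applying Lemma~\ref{lem:delete}(1) to the annuli of one pair gives $p_ip_j=1$. Applying it to the annuli of two pairs as in (3) gives $p_ip_kp_i^{-1}p_k^{-1}=1$. This proves (2) and (3).

For (4), choose a pair $i<j$ in the interval with $j-i$ minimal. Every $k$ with $i<k<j$ has its partner outside $[i,j]$. By (2) and (3), $p_k$ commutes with $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Induction on $|x|$ gives primes with $x=p_1\cdots p_n$ and $|x|=\sum|p_i|$. This sequence is reduced, since removing a cancelling pair would give $|x|<\sum|p_i|$.

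Let $q_1,\dots,q_{n'}$ be another reduced sequence with product $x$. Apply Proposition~\ref{prop:match} to minimizers of $p_1,\dots,p_n,q_{n'}^{-1},\dots,q_1^{-1}$. By (4), no pair lies among the first $n$ indices or among the last $n'$. Hence $n=n'$, and by (2) the pairs define a permutation $\sigma$ with $p_i=q_{\sigma(i)}$. By (3), $p_i$ and $p_k$ commute whenever $i<k$ and $\sigma(i)>\sigma(k)$. Sorting $\sigma$ by interchanging adjacent inverted terms therefore transforms the first sequence into the second by allowed moves.
\end{proof}

Let $\mP$ contain one element of $\{p,p^{-1}\}$ for each prime $p$. Let $\Gamma$ be the graph with vertex set $\mP$ in which distinct vertices are adjacent when they commute. The vertex group at $p$ is the cyclic group on a generator $\hat p$, of order $2$ if $p=p^{-1}$ and of infinite order otherwise.

\begin{thm}\label{thm:graph}
The assignment $\hat p\mapsto p$ is an isomorphism from this graph product onto $\mL_0^*(m)$. In particular, every prime has order $2$ or $\infty$.
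\end{thm}

\begin{proof}
The assignment respects the defining relations, and it is onto by Theorem~\ref{thm:prime}. Consider a non-empty word in the letters $\hat p^{\pm1}$ that maps to $1$. By Proposition~\ref{prop:match}(4), the corresponding sequence of primes has a cancelling pair $i<j$. Each letter between these positions belongs to the same vertex as the $i$th letter or to an adjacent vertex. It therefore commutes with the $i$th letter in the graph product, and the $i$th and $j$th letters can be cancelled there. By induction on its length, the word is trivial.
\end{proof}

For $U\subset\mP$, let $\langle U\rangle$ be the subgroup generated by $U$. Sending the other generators to $1$ shows that $\langle U\rangle$ is a retract of $\mL_0^*(m)$, and that it is the graph product over the subgraph induced on $U$.

To study $\Gamma$, we need a geometric description of its edges.

\begin{lem}\label{lem:commute}
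Let $S$ and $T$ be minimizers of commuting primes $p\neq q^{\pm1}$. In the partly oriented case, orient their circles arbitrarily. Then some concordance from $ST$ to $TS$ joins each circle to its own copy, respecting orientations. Consequently, $p$ commutes with the class of every subtangle of $T$.
\end{lem}

\begin{proof}
A $\chi$-concordance $F$ from $ST$ to $TS$ is a relation surface for $S,T,\ol S,\ol T$. Since $p\neq q^{\pm1}$, the pairs in Proposition~\ref{prop:match} are $\{1,3\}$ and $\{2,4\}$. So $F$ is a concordance, and it induces signed permutations of the circles of $S$ and of the circles of $T$, where signs record orientations.

Delete the annuli meeting $T$, and compose at both ends with concordances that trivialize the strands of $T$. The result is a concordance $F_S$ from $S$ to itself which induces the same signed permutation as $F$. Define $F_T$ in the same way. Stack the reverses of $F_T$ and $F_S$ to obtain a concordance from $TS$ to itself. Its composite with $F$ has the required property. Deleting annuli from this composite proves the last assertion.
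\end{proof}

\section{Prime Elements Detected by Linking Numbers}

This section proves Proposition~\ref{prop:enlarge} and Theorem~\ref{thm:main}. We begin with a test for primeness.

Close each strand by an arc in $\partial(D^2\times I)$. For an oriented circle $K$ of a tangle $T$, put
\[
v(K)=(\lk(K,s_1),\dots,\lk(K,s_m)),\qquad\supp K=\{i\mid\lk(K,s_i)\neq0\}.
\]
Let $\supp T$ be the union of the sets $\supp K$. The {\it linking graph} of $T$ has the circles as vertices, two of them being adjacent when their linking number is non-zero. Finally, put
\[
\nu(T)=\sum_{\{K,K'\}}\lk(K,K')\;v(K)\cdot v(K'),
\]
summed over unordered pairs of distinct circles. The set $\supp T$, the linking graph and $\nu(T)$ are independent of the orientations of the circles and are preserved by concordance. Moreover, $\nu(\ol T)=-\nu(T)$.

Let $F$ be a $\chi$-concordance starting at $T$. We call a component $C$ of $F$ {\it returning} if $\partial C\subset T\times\{0\}$. Let $C$ be returning, and let $F'$ be a union of other components. Computing linking numbers as intersection numbers of surfaces gives
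\begin{equation}\label{eq:lk}
\lk(\partial C,F'\cap T)=0.
\end{equation}
This holds modulo $2$ in general. It holds in $\Z$, with the boundary orientations, if $C$ and $F'$ are oriented. Taking $F'$ to be a disk, we see that the boundary $K$ of a returning M\"obius band has $v(K)\in(2\Z)^m$, and that the oriented boundary $K\cup K'$ of a returning annulus has $v(K)+v(K')=0$.

\begin{lem}\label{lem:test}
Suppose that the linking graph of $T$ is non-empty and connected, and that no $\chi$-concordance starting at $T$ has a returning component. Then $T$ is a minimizer of a prime. If $\nu(T)\neq0$, this prime has infinite order.
\end{lem}

\begin{proof}
By the hypothesis and Lemma~\ref{lem:delete}(2), $T$ is concordant to every minimizer of $[T]$. Hence $T$ is a minimizer, $[T]\neq1$, and all minimizers have connected linking graph. If $[T]=yz$ with $y,z\neq1$ and $|[T]|=|y|+|z|$, then stacking minimizers of $y$ and $z$ would give a minimizer with disconnected linking graph. So $[T]$ is prime. If it has order $2$, then $T$ is concordant to $\ol T$, and so $\nu(T)=0$. Otherwise its order is infinite by Theorem~\ref{thm:graph}.
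\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:enlarge}]
Let $K_1,\dots,K_n$ be the circles of the given tangle. After adding one if necessary, we may assume $n\geq1$. Add circles $E_0,\dots,E_n$ one at a time, so that
\[
v(E_j)=(N_j,0,\dots,0),\qquad\lk(E_j,K_i)=\delta_{ij},\qquad\lk(E_0,E_i)>0
\]
for $1\leq i\leq n$ and $0\leq j\leq n$. Here the $N_j$ are distinct odd integers larger than every $|\lk(K_i,s_1)|$. Call the result $T$, and take $\lk(E_0,E_1)$ so large that $\nu(T)>0$. The linking graph of $T$ is connected.

Consider a $\chi$-concordance starting at $T$. The vector $v(E_j)$ is not even, and no other circle has vector $\pm v(E_j)$. So $E_j$ lies on a non-returning annulus. A returning component $C$ with $K_i\subset\partial C$ would have $\lk(\partial C,E_i)$ odd, contrary to \eqref{eq:lk}. Thus Lemma~\ref{lem:test} applies. Since minimizers of the same class are concordant, increasing the $N_j$ gives infinitely many primes.
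\end{proof}

Next we construct primes of both orders near prescribed curves. Regard $V=(\R/4\Z)\times D^2$ as an unknotted, untwisted solid torus in $S^3$, and put $r(\theta,w)=(\theta,\bar w)$.

\begin{dfn}\label{dfn:block}
Let $B$ be an oriented $4$-component link in $V$ whose components have winding number $\pm1$. Denote by $K_0,\dots,K_3$ its components, reoriented to have winding number $1$. We call $B$ a {\it block} if its linking graph is connected and
\[
\lk(K_i-K_j,K_k-K_l)\neq0\quad\text{whenever }\{i,j,k,l\}=\{0,1,2,3\}.
\]
A block is {\it symmetric} if it is isotopic in $V$ to $-r(B)$, and {\it positive} if $\sum_{i<j}\lk(K_i,K_j)>0$.
\end{dfn}

\begin{lem}\label{lem:block}
For every $n\geq1$, there are a symmetric block and a positive block with $\lk(K_0,K_1)=n$.
\end{lem}

\begin{proof}
Write $\ell_{ij}=\lk(K_i,K_j)$. Up to sign, the numbers required to be non-zero are
\begin{equation}\label{eq:three}
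\ell_{02}-\ell_{03}-\ell_{12}+\ell_{13},\quad
\ell_{01}-\ell_{03}-\ell_{12}+\ell_{23},\quad
\ell_{01}-\ell_{02}-\ell_{13}+\ell_{23}.
\end{equation}
For the positive block, take a closed pure braid with $\ell_{0j}=jn$ for $j=1,2,3$ and all other linking numbers zero. The numbers \eqref{eq:three} are $-n$, $-2n$ and $-n$.

For the symmetric block, let $\tau(\theta,w)=(\theta+1,\bar w)$. This map generates a free action of $\Z/4\Z$, preserves winding numbers, and negates linking numbers. By general position in $V/\tau$, there is a knot $K_0$ of winding number $1$ whose translates $K_j=\tau^jK_0$ are disjoint. Introduce a clasp along a generic arc from $K_0$ to $K_1$, together with its three translates. This keeps the symmetry and changes $\ell_{01}$ by $\pm1$, with the sign at our disposal. We may therefore arrange $\ell_{01}=n$. Then
\[
\ell_{01}=\ell_{23}=n,\qquad\ell_{12}=\ell_{03}=-n,\qquad\ell_{13}=-\ell_{02},
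\]
so the linking graph is connected and the numbers \eqref{eq:three} are $2n$, $4n$ and $2n$. The link $B=K_0\cup(-K_1)\cup K_2\cup(-K_3)$ satisfies $B=-\tau(B)$, and $\tau$ is isotopic to $r$.
\end{proof}

Let $\gamma$ be a simple closed curve in $\operatorname{int}D^2\setminus\{z_1,\dots,z_m\}$ which encloses at least one $z_i$. Identify a thin neighborhood of $\gamma\times\{1/2\}$ with $V$, preserving orientation, so that the reflection of $D^2\times I$ becomes $r$. We denote by $T_\gamma(B)$ the union of $\one$ and a block $B$ placed in this neighborhood.

For $m\geq2$, we define another tangle $R(B)$. Choose curves $\gamma_1,\gamma_2$ bounding disjoint disks, with $\gamma_i$ enclosing only the marked point $z_i$. Choose an arc above the middle level, missing the strands of $\one$, with one endpoint inside $\gamma_1\times\{1/2\}$ and the other inside $\gamma_2\times\{1/2\}$. Together with its reflection, it forms a circle $d$ with $\ol d=d$ and $v(d)=0$. Then $R(B)$ is the union of $\one$, the circle $d$, and copies of $B$ along $\gamma_1$ and $\gamma_2$. In the partly oriented case, we forget the orientations of the circles in both constructions.

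\begin{prop}\label{prop:example}
For any block $B$, the tangles $T_\gamma(B)$ and $R(B)$ have connected linking graphs and are minimizers of primes. These primes have order $2$ if $B$ is symmetric, and infinite order if $B$ is positive.
\end{prop}

\begin{proof}
Let $T$ be one of these tangles. Its linking graph is connected by Definition~\ref{dfn:block} and because, in $R(B)$, the circle $d$ has linking number $\pm1$ with every other circle.

Consider a $\chi$-concordance starting at $T$, and a copy of $B$ in $T$. Its circles $K_0,\dots,K_3$ have the same vector $u=v(K_j)$. This vector has an odd entry, and no other circle of $T$ has vector $\pm u$. Hence a returning component $C$ which meets this copy is an annulus with oriented boundary $K_i-K_j$. For the same reason, the remaining circles $K_k$ and $K_l$ either lie on an annulus with boundary $K_k-K_l$ or lie on two non-returning annuli. In both cases there is an oriented union $F'$ of components with $F'\cap T=K_k-K_l$. Now \eqref{eq:lk} contradicts Definition~\ref{dfn:block}.

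The only remaining possibility for a returning component is a M\"obius band bounded by $d$. This also contradicts \eqref{eq:lk}, because $\lk(d,K_0)$ is odd and $K_0$ lies on a non-returning annulus. So Lemma~\ref{lem:test} applies. If $B$ is symmetric, then $T$ is isotopic to $\ol T$. If $B$ is positive, then $\nu(T)>0$.
\end{proof}

We now give an obstruction to commuting. It is a computation with triple linking numbers in which their indeterminacies are treated simultaneously, in the spirit of \cite{DNOP}. We use Stallings' theorem \cite{St}: a map of connected complexes which is an isomorphism on $H_1$ and onto on $H_2$ induces isomorphisms on the quotients of the fundamental groups by each term of the lower central series.

\begin{lem}\label{lem:obstruction}
Let $S$ and $T$ be minimizers of commuting primes $p\neq q^{\pm1}$, and suppose that both linking graphs are connected. If circles $J\subset S$ and $K\subset T$ satisfy $\supp J\cap\supp K\neq\emptyset$, then
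\[
\supp S\subset\supp K\quad\text{or}\quad\supp T\subset\supp J.
\]
\end{lem}

\begin{proof}
Take the concordance $F$ of Lemma~\ref{lem:commute}, and write $F_J$ for the annulus of a circle $J$. Each end $(D^2\times I)\times\{e\}$, $e=0,1$, is divided by its middle disk into an $S$-half and a $T$-half. Let $\Sigma$ be the union of the two middle disks and $\partial(D^2\times I)\times[0,1]$. It is simply connected and misses all annuli, so we may use it as a base point.

For each circle $J$ of $S$, choose a path $w_J$ missing the annuli as follows. It goes from $\Sigma$ to a point near $J$ in the $S$-half of end $0$, runs parallel to $F_J$, and returns to $\Sigma$ in the $S$-half of end $1$. Choose $w_K$ likewise for each circle $K$ of $T$. Let $\lambda(J,K)$ be the linking number of $w_J$ with $F_K$, and let $\mu(J,K)$ be that of $w_K$ with $F_J$.

Now let $J\subset S$ and $K\subset T$ be arbitrary circles. Let $X$ be the complement of $F_J\cup F_K$, and let $N$ be the largest quotient of $\pi_1(X)$ that is nilpotent of class at most two. Let $x_e,y_e\in N$ be the meridians of $J,K$ at end $e$, based along $w_J,w_K$.

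By Alexander duality, the inclusion of either end of $X$ is a homology equivalence. The fundamental group of that end is a free product of two knot groups, and nilpotent quotients of knot groups are cyclic. By Stallings' theorem, $N$ is therefore free nilpotent of class two on $x_e,y_e$. In particular, $z=y_1x_1y_1^{-1}x_1^{-1}$ is central and of infinite order. Moreover, a based path in the $S$-half of end $e$ represents $x_e^k$, where $k$ is its linking number with $J$. The corresponding statement holds in the $T$-half.

Transporting meridians along the annuli gives
\[
x_0=w_Jx_1w_J^{-1}=x_1z^{\lambda(J,K)},\qquad
y_0=w_Ky_1w_K^{-1}=y_1z^{-\mu(J,K)}.
\]
Let $J'$ be another circle of $S$ with $k=\lk(J,J')\neq0$. The annulus $F_{J'}\subset X$ shows that $x_0^k=w_{J'}x_1^kw_{J'}^{-1}$, and hence $k\lambda(J,K)=k\lambda(J',K)$. Since the linking graph of $S$ is connected, $\lambda(J,K)=\lambda_K$ is independent of $J$. In the same way, $\mu(J,K)=\mu_J$ is independent of $K$.

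Put $a=\lk(J,s_i)$ and $b=\lk(K,s_i)$. The $i$th disk of $F$ is a homotopy in $X$ between the two $i$th strands, so $x_0^ay_0^b=y_1^bx_1^a=x_1^ay_1^bz^{ab}$. Comparing powers of $z$, we find that
\begin{equation}\label{eq:triple}
\lambda_K\lk(J,s_i)-\mu_J\lk(K,s_i)=\lk(J,s_i)\lk(K,s_i)
\end{equation}
for all $J$, $K$ and $i$.

Finally, let $J$ and $K$ be as in the statement, and suppose that both inclusions fail. Then some circle $J'$ of $S$ links a strand which $K$ does not link, and \eqref{eq:triple} for $J'$ and $K$ gives $\lambda_K=0$. Similarly $\mu_J=0$. This contradicts \eqref{eq:triple} for $i\in\supp J\cap\supp K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are countably many isotopy classes of tangles, so the first assertion is Theorem~\ref{thm:graph}. Let $\mP_c\subset\mP$ be the set of vertices adjacent to all other vertices, and put $G=\langle\mP\setminus\mP_c\rangle$. Then $\mL_0^*(m)=\langle\mP_c\rangle\times G$, and $\langle\mP_c\rangle$ is the direct sum of its vertex groups.

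Let $\gamma_1$ be a small circle around $z_1$. The circles of $T_{\gamma_1}(B)$ lie in a small ball centered on the first strand, which can be slid along that strand through any marked tangle. Hence $[T_{\gamma_1}(B)]$ is central in $\mL^*(m)$. The absolute values of the linking numbers of a minimizer depend only on its class up to inversion. So Lemma~\ref{lem:block} and Proposition~\ref{prop:example} give infinitely many vertices of each order in $\mP_c$, and
\[
\langle\mP_c\rangle\cong\Z^\infty\oplus(\Z/2\Z)^\infty.
\]
If $m=1$, every tangle can be shrunk and slid along the strand in this way, so $G$ is trivial.

Let $m\geq2$. For the same reason as above, the tangles $R(B)$ give infinitely many vertices of each order. Each of them has support $\{1,2\}$ and contains a circle with support $\{1\}$. By Lemma~\ref{lem:obstruction}, no two of these vertices are adjacent. They therefore lie outside $\mP_c$ and generate the retract required in (1).

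For (2), choose a finite non-empty set $U\subset\mP\setminus\mP_c$ with $H\subset\langle U\rangle$. For each $p\in U$, choose a tangle $Q_p$ whose class does not commute with $p$. Applying Proposition~\ref{prop:enlarge} to the product of the $Q_p$ gives a prime $q$ of infinite order with $q^{\pm1}\notin U$. It has a minimizer in which each $[Q_p]$ is represented by a subtangle. By Lemma~\ref{lem:commute}, $q$ commutes with no element of $U$. Hence $q\in G$ and $\langle U,q\rangle=\langle U\rangle*\langle q\rangle$, so $\langle H,q\rangle=H*\langle q\rangle$.

Taking $H=\langle g,h\rangle$ for non-trivial $g,h\in G$, we see that $g$ does not commute with $qhq^{-1}$. Thus two non-trivial normal subgroups of $G$ never commute. It follows that $G$ is directly indecomposable and has trivial center, so the center of $\mL_0^*(m)$ is $\langle\mP_c\rangle$.
\end{proof}

\section{Subgroups of $\mL_0^*(m)$}

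It remains to prove Corollary~\ref{cor:main} and Theorem~\ref{thm:sub}. We use the following known facts.
\begin{itemize}
\item[(a)] A graph product of finitely many copies of $\Z$ and $\Z/2\Z$ embeds in a finitely generated right-angled Coxeter group, by embedding each $\Z$ in $\Z/2\Z*\Z/2\Z$ \cite{Gr,HW}.
\item[(b)] A finitely generated right-angled Coxeter group embeds in some $GL_N(\Z)$, and its non-trivial elements of finite order have order $2$ \cite{Da}.
\item[(c)] Abelian subgroups of $GL_N(\Z)$ are finitely generated (Mal'cev; see \cite[Chapter 2]{Se}).
\item[(d)] If the torsion subgroup of an abelian group has bounded exponent, it is a direct summand. A countable torsion-free abelian group is free if all its subgroups of finite rank are free (Pontryagin). See \cite{Fu}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every finite subset of $\mL_0^*(m)$ lies in a retract $\langle U\rangle$ with $U$ finite. So (1) follows from (a) and (b).

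The abelianization of a graph product of cyclic groups is the direct sum of the vertex groups. This gives the first part of (2). Let $A$ be a maximal abelian subgroup. By (1) and (d), it is the direct sum of a $\Z/2\Z$-vector space and a torsion-free group $A'$. Given a subgroup $A''\subset A'$ of finite rank, choose a finite set $U$ such that $\langle U\rangle$ contains a maximal independent subset of $A''$. Every non-trivial element of $A''$ has a non-trivial power in $\langle U\rangle$, so the retraction onto $\langle U\rangle$ is injective on $A''$. By (a)--(c), $A''$ is finitely generated, and hence $A'$ is free by (d). Since $A$ contains the center, both summands have countably infinite rank.

For (3), conjugation by $\mC(m)$ preserves $|\cdot|$ and so permutes the primes. The abelianization of the semidirect product is the direct sum of $\mC(m)^{\rm ab}$ and the coinvariants of $\mL_0^*(m)^{\rm ab}$. The latter have one cyclic summand for each orbit of sets $\{p,p^{-1}\}$. This summand is $\Z/2\Z$ if $p^{-1}$ is in the orbit of $p$, and is $\Z$ otherwise. The primes $[T_{\gamma_1}(B)]$ are fixed by $\mC(m)$, so both types occur infinitely often.
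\end{proof}

For a finite simple graph $\Lambda$, let $W(\Lambda)$ be the right-angled Coxeter group on its vertices in which two generators commute when they are {\it not} adjacent. The next lemma is the Coxeter version of an embedding theorem of Kim and Koberda \cite[Theorem 1]{KK} for right-angled Artin groups. Its proof follows their method and its path-lifting formulation by Lee and Lee \cite{LL}.

\begin{lem}\label{lem:forest}
For every finite simple graph $\Lambda$, there is a finite forest $\Theta$ such that $W(\Lambda)$ embeds in $W(\Theta)$.
\end{lem}

\begin{proof}
The vertices of $\Theta$ are the paths $t=(v_0,\dots,v_k)$ in $\Lambda$ with $k\geq0$ and no repeated vertex. Each path is joined to its extensions by one step. For a vertex $v$ of $\Lambda$, let $\phi(v)$ be the product of all vertices of $\Theta$ ending at $v$. Adjacent vertices of $\Theta$ end at adjacent vertices of $\Lambda$. Hence the factors of $\phi(v)$ commute, and $\phi$ defines a homomorphism $W(\Lambda)\to W(\Theta)$.

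Let $W_t\subset W(\Theta)$ be generated by the vertices other than $t$. Call a word {\it geodesic} if it is a shortest word for the element it represents. We claim that if $t=(v_0,\dots,v_k)$, and a geodesic word $w$ contains $v_k$ but none of $v_0,\dots,v_{k-1}$, then $\phi(w)\notin W_t$. The case $k=0$ shows that $\phi$ is injective.

We induct on the length of $w$. Write $w=w_0v_kw_1\cdots v_kw_n$, where $n\geq1$ and no $w_i$ contains $v_k$. Write also $\phi(v_k)=ty$, where $y$ is the product of the other paths ending at $v_k$. Then
\[
\phi(w)=g_0tg_1\cdots tg_n,\qquad g_0=\phi(w_0),\quad g_i=y\phi(w_i)\ \ (i\geq1),
\]
and all $g_i$ lie in $W_t$. There is a splitting $W(\Theta)=W_t*_C(C\times\langle t\rangle)$, where $C$ is generated by the vertices different from $t$ and not adjacent to it.

Let $0<i<n$. Since $w$ is geodesic, $w_i$ contains a vertex $u$ adjacent to $v_k$. Then $t'=(v_0,\dots,v_k,u)$ is a vertex of $\Theta$ adjacent to $t$, and $\phi(w_i)\notin W_{t'}$ by induction. Both $y$ and $C$ lie in $W_{t'}$, so $g_i\notin C$. The normal form theorem for amalgamated products now gives $\phi(w)\notin W_t$.
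\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
A finitely generated subgroup of $\mL_0^*(m)$ lies in $\langle U\rangle$ for some finite $U$, so (a) proves one implication. For the other, it suffices by Lemma~\ref{lem:forest} to embed $W(\Theta)$ for a non-empty finite forest $\Theta$. We use a configuration of disks like those in \cite{CW,KK}.

Embed $\Theta$ in the interior of $D^2$, and let $z_1,\dots,z_m$ be its vertices and the midpoints of its edges. For each vertex $t$, let $\gamma_t$ bound a thin disk neighborhood of the union of $t$ and its closed half-edges. Fix a symmetric block $B$, and put $p_t=[T_{\gamma_t}(B)]$. By Proposition~\ref{prop:example}, these are primes of order $2$. They are distinct, since their minimizers have different supports.

If $t$ and $t'$ are distinct and not adjacent, the two disks are disjoint, and a vertical isotopy shows that $p_t$ and $p_{t'}$ commute. If they are adjacent, the two sets of enclosed marked points intersect and neither contains the other. Then $p_t$ and $p_{t'}$ do not commute, by Lemma~\ref{lem:obstruction}. By Theorem~\ref{thm:graph}, the $p_t$ generate a subgroup isomorphic to $W(\Theta)$.
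\end{proof}

\begin{thebibliography}{00}

\bibitem{BBK} R.\ Blair, J.\ Burke and R.\ Koytcheff, {\it A prime decomposition theorem for the 2-string link monoid}, J.\ Knot Theory Ramifications {\bf 24} (2015). arXiv:1308.1594

\bibitem{CW} J.\ Crisp and B.\ Wiest, {\it Quasi-isometrically embedded subgroups of braid and diffeomorphism groups}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 359}, 5485--5503 (2007).

\bibitem{DNOP} C.\ W.\ Davis, M.\ Nagel, P.\ Orson and M.\ Powell, {\it Surface systems and triple linking numbers}, Indiana Univ.\ Math.\ J.\ {\bf 69} (2020). arXiv:1709.08478

\bibitem{Da} M.\ W.\ Davis, {\it The Geometry and Topology of Coxeter Groups}, Princeton University Press (2008).

\bibitem{DO} A.\ Donald and B.\ Owens, {\it Concordance groups of links}, Algebr.\ Geom.\ Topol.\ {\bf 12}, 2069--2093 (2012).

\bibitem{Fu} L.\ Fuchs, {\it Infinite Abelian Groups}, Vol.\ I, Academic Press (1970).

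\bibitem{Gr} E.\ R.\ Green, {\it Graph products of groups}, Ph.D.\ thesis, University of Leeds (1990).

\bibitem{HW} T.\ Hsu and D.\ T.\ Wise, {\it On linear and residual properties of graph products}, Michigan Math.\ J.\ {\bf 46}, 251--259 (1999).

\bibitem{KK} S.\ Kim and T.\ Koberda, {\it Anti-trees and right-angled Artin subgroups of braid groups}, Geom.\ Topol.\ {\bf 19}, 3289--3306 (2015).

\bibitem{LD} J.-Y.\ Le Dimet, {\it Cobordisme d'enlacements de disques}, M\'em.\ Soc.\ Math.\ France {\bf 32} (1988).

\bibitem{LL} E.-K.\ Lee and S.-J.\ Lee, {\it Path lifting properties and embedding between RAAGs}, J.\ Algebra {\bf 448}, 575--594 (2016).

\bibitem{SY} K.\ Sato and A.\ Yasuhara, {\it Structure and unique factorization in concordance groups of links}, preprint (2026). arXiv:2604.06514

\bibitem{Se} D.\ Segal, {\it Polycyclic Groups}, Cambridge University Press (1983).

\bibitem{St} J.\ Stallings, {\it Homology and central series of groups}, J.\ Algebra {\bf 2}, 170--181 (1965).

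\end{thebibliography}
\end{document}
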